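\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Trigonometric Solutions of WDVV Equations\\ via Fourier Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Feigin's theorem, which describes trigonometric solutions of the WDVV equations in terms of trigonometric $\vee$-systems. The cotangents are expanded in geometric series, and both implications are read off from one formula for the coefficients. When collinear covectors are present, one implication needs a non-cancellation hypothesis. We use a weaker hypothesis than that of Alkadhem and Feigin, and we show by an example in the plane that it cannot be omitted. The same formula gives Feigin's results on factorized eigenfunctions of generalized Calogero--Moser--Sutherland operators.
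\end{abstract}

\section{Introduction}

This note concerns solutions of the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations of the form
\[
F=\sum_{\alpha\in A}c_\alpha\operatorname{Li}_3\big(e^{-2i\alpha(x)}\big)+\text{a cubic polynomial},
\]
where $A$ is a finite family of covectors with multiplicities $c_\alpha$. Such prepotentials occur in Seiberg--Witten theory \cite{MMM}, and Martini and Hoevenaars constructed them for root systems \cite{MH}. Their rational counterparts are governed by Veselov's $\vee$-systems \cite{V1}. Feigin introduced trigonometric $\vee$-systems, and his main theorem \cite[Theorem~1]{F} identifies the WDVV equations with the trigonometric $\vee$-conditions together with one further relation.

The proof in \cite{F} studies the poles of a sum of products of two cotangents. The residues are split into parts by an independence property of cotangents restricted to a polar hypersurface, for which the reader is referred to another paper. Once the poles have cancelled, the sum is treated as a non-singular rational function of degree zero on a torus, hence a constant, and the constant is found as a limit. The later treatments by Alkadhem and Feigin \cite{AF1,AF2} follow the same route.

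We replace all of this by a comparison of Fourier coefficients. The constant term gives the additional relation. An identity for signs shows that every other coefficient is a combination of the sums in the $\vee$-conditions. Conversely, a lowest non-zero sum can be recovered from the coefficients far out in the direction of the corresponding covector. No residues, independence lemma or Liouville-type argument are needed. The initial matrix calculation is essentially that of \cite{F}, and the choice of a half-space adapted to a given covector is also taken from there. The weight $\sgn k+\sgn l$ that we use is familiar from indefinite theta series \cite{Z}.

One point about the statement has to be made. Alkadhem and Feigin observed that, to derive the $\vee$-conditions, an extra assumption on collinear covectors seems to be needed, and they added one \cite[Theorem~2.9, Remark~2.10]{AF1}. Proposition~\ref{example} below confirms that this implication, as printed in \cite{F}, is false without such an assumption. We prove it under a hypothesis which follows from theirs, and which holds automatically for pairwise non-collinear covectors or for positive multiplicities. The rest of the theorem is proved with no extra assumption.

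\section{Trigonometric $\vee$-systems and Fourier coefficients}

Let $A$ be a finite family of non-zero covectors on $V\cong\C^n$, with repetitions allowed. For non-zero complex numbers $c_\alpha$ and $\lambda$ put
\begin{equation}\label{F}
F=\frac13y^3+y\sum_{\alpha\in A}c_\alpha\alpha(x)^2+\lambda\sum_{\alpha\in A}c_\alpha f(\alpha(x)),\qquad f'''(t)=\cot t.
\end{equation}
As in \cite{F}, we always suppose that $A$ lies in a lattice of rank $n$ and that the form
\[
G=\sum_{\alpha\in A}c_\alpha\,\alpha\otimes\alpha
\]
is non-degenerate. Then $A$ spans $V^*$, so we may choose coordinates in which $A\subset\Z^n$. The form on $V^*$ dual to $G$ is denoted by $(\cdot,\cdot)$. The WDVV equations are
\begin{equation}\label{wdvv}
F_iF_0^{-1}F_j=F_jF_0^{-1}F_i,\qquad i,j=0,\dots,n,
\end{equation}
where $x_0=y$ and $(F_i)_{pq}=\partial^3F/\partial x_i\partial x_p\partial x_q$.

Fix $\alpha\in A$. Call two members $\beta,\beta'$ of $A$, not collinear with $\alpha$, equivalent if $\beta'\in\pm\beta+\Z\alpha$. The equivalence classes are the \emph{$\alpha$-series}. In each series $\Gamma$ choose a member $\beta_\Gamma$, and define signs $\varepsilon_\beta=\pm1$ by $\beta\in\varepsilon_\beta\beta_\Gamma+\Z\alpha$.

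\begin{definition}[\cite{F}]
The family $A$ is a \emph{trigonometric $\vee$-system} if
\begin{equation}\label{vee}
\sum_{\beta\in\Gamma}c_\beta(\alpha,\beta)\,\alpha\wedge\beta=0
\end{equation}
for every $\alpha\in A$ and every $\alpha$-series $\Gamma$.
\end{definition}

Replacing a covector by its negative changes neither \eqref{wdvv} nor \eqref{vee}. Given $v\in\R^n$ on which no member of $A$ vanishes, we can therefore arrange that $\alpha(v)>0$ for all $\alpha$. The resulting family is a \emph{positive system} $A_+$.

The hypothesis on collinear covectors is
\begin{equation}\tag{H}\label{H}
\sum_{\alpha\in A\cap\Z\delta}c_\alpha\,\alpha\otimes\alpha\ne0\qquad\text{for all }\delta\in V^*\text{ such that }A\cap\Z\delta\ne\varnothing.
\end{equation}
In \cite{AF1} this non-vanishing is required for every non-empty collinear subfamily of $A$.

\begin{theorem}\label{main}
Let $A_+$ be any positive system, and consider the following conditions:
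\begin{enumerate}
\item[$1)$] $A$ is a trigonometric $\vee$-system;
\item[$2)$] $\displaystyle\sum_{\alpha,\beta\in A_+}\Big(\frac{\lambda^2}4(\alpha,\beta)-1\Big)c_\alpha c_\beta\,(\alpha\wedge\beta)^{\otimes2}=0$.
\end{enumerate}
Together they imply the WDVV equations \eqref{wdvv} for the function \eqref{F}. Conversely, the WDVV equations imply $2)$, and under \eqref{H} they also imply $1)$.
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{Phi}
w_{\alpha\beta}=c_\alpha c_\beta(\alpha,\beta)(\alpha\wedge\beta)^{\otimes2},\qquad
\Phi(x)=-\sum_{\alpha,\beta\in A}w_{\alpha\beta}\cot\alpha(x)\cot\beta(x).
\end{equation}
The weights $w_{\alpha\beta}$ are symmetric and vanish on collinear pairs, and $\Phi$ does not depend on the signs of the covectors. Since $\alpha\wedge\beta=\varepsilon_\beta\,\alpha\wedge\beta_\Gamma\neq0$ on a series, condition \eqref{vee} is the same as
\begin{equation}\label{S}
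\sum_{\beta\in\Gamma}\varepsilon_\beta w_{\alpha\beta}=0.
\end{equation}

\emph{Step 1. The equations.} Equations \eqref{wdvv} are trivial if $i=0$ or $j=0$. For $a,b\in V$ let $F_a=\sum_{i\ge1}a_iF_i$. The zeroth row and column of $F_aF_0^{-1}F_b$ consist of the derivatives $\partial_a\partial_b\partial_pF$, so they are symmetric in $a,b$. As $F_0=2\operatorname{diag}(1,G)$, the remaining block is
\[
2\sum_{\alpha,\beta\in A}c_\alpha c_\beta\Big(1+\frac{\lambda^2}4(\alpha,\beta)\cot\alpha(x)\cot\beta(x)\Big)\alpha(a)\beta(b)\,\alpha\otimes\beta.
\]
Antisymmetrizing in $a,b$ and using the symmetry of the bracket in $\alpha,\beta$, we see that \eqref{wdvv} is equivalent to
\begin{equation}\label{red}
\frac{\lambda^2}4\,\Phi(x)=\sum_{\alpha,\beta\in A}c_\alpha c_\beta(\alpha\wedge\beta)^{\otimes2}.
\end{equation}

\emph{Step 2. The coefficients.} Let $A_+$ be defined by $v$. For $\operatorname{Im}t>0$ we have
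\[
i\cot t=\frac{1+e^{2it}}{1-e^{2it}}=\sum_{k\in\Z}(1+\sgn k)e^{2ikt},\qquad \sgn0=0.
\]
Hence on $\R^n+iv$ the function $\Phi$ has the absolutely convergent Fourier series $\sum_{\mu\in\Z^n}N(\mu)e^{2i\mu(x)}$, where
\begin{equation}\label{N}
N(\mu)=\sum_{\mu=k\alpha+l\beta}(1+\sgn k)(1+\sgn l)\,w_{\alpha\beta}.
\end{equation}
This finite sum runs over the ordered non-collinear pairs $\alpha,\beta\in A_+$ for which $\mu=k\alpha+l\beta$ with $k,l\in\Z$. In particular $N(0)=\sum_{\alpha,\beta\in A_+}w_{\alpha\beta}$, so the constant term of \eqref{red} is exactly condition 2). A meromorphic function is determined by its values on $\R^n+iv$. Thus, for any positive system,
\begin{equation}\label{crit}
\text{WDVV}\iff 2)\text{ holds and }N(\mu)=0\text{ for all }\mu\ne0.
\end{equation}

\emph{Step 3. The $\vee$-conditions give $N(\mu)=0$ for $\mu\ne0$.} Only terms with $k,l\ge0$ contribute to \eqref{N}, so we may assume that $\mu(v)>0$. Then in every term $k>0$ or $l>0$. This means $(1-\sgn k)(1-\sgn l)=0$, that is,
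\[
(1+\sgn k)(1+\sgn l)=2(\sgn k+\sgn l).
\]
By the symmetry of the weights,
\[
N(\mu)=4\sum_{\alpha\in A_+}\ \sum_{\beta:\ \mu=k\alpha+l\beta}\sgn(l)\,w_{\alpha\beta}.
\]
For fixed $\alpha$, the lattice $\Z\alpha+\Z\beta$ depends only on the series of $\beta$, and along a series $l$ is a fixed multiple of $\varepsilon_\beta$. So the inner sum is a linear combination of the sums \eqref{S}, and it vanishes.

\emph{Step 4. The WDVV equations give the $\vee$-conditions.} Suppose that \eqref{vee} fails for some $\alpha$ on a line $\ell\subset V^*$, and let $\gamma$ generate $\ell\cap\Z^n$. Choose $u\in\R^n$ with $\gamma(u)=0$ and $\beta(u)\ne0$ for all $\beta\in A\setminus\ell$, and call $\mu(u)$ the \emph{height} of $\mu$. Define $A_+$ by a vector $v$ close to $u$ with $\gamma(v)>0$. Each $\alpha\in A_+\cap\ell$ is then $m_\alpha\gamma$ with an integer $m_\alpha>0$, and the other members of $A_+$ have positive height. Hence for $\alpha\in\ell$ all the signs $\varepsilon_\beta$ equal $1$, and each $\alpha$-series has a single height. Among the pairs $(\alpha,\Gamma)$ with $\alpha\in\ell$ that violate \eqref{S}, choose $(\alpha_0,\Gamma_0)$ with $\Gamma_0$ of least height, and take $\beta_0\in\Gamma_0$.

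Apply \eqref{N} to $\mu=\beta_0+K\gamma$ with $K$ a large integer. When $k,l\ge0$, the height of $\mu$ bounds the coefficient of any covector outside $\ell$, independently of $K$. So one member of each contributing pair lies on $\ell$, both coefficients are positive, and
\[
0=N(\mu)=8\sum_{\alpha\in A_+\cap\ell}\ \sum_{l\ge1}\ \sum_{\beta:\ l\beta\in\mu+\Z\alpha}w_{\alpha\beta}.
\]
For $l\ge2$ the innermost sum runs over whole series lower than $\Gamma_0$, so it is zero. What is left is
\begin{equation}\label{left}
\sum_{\alpha\in A_+\cap\ell}\ \sum_{\beta\in\beta_0+K\gamma+\Z\alpha}w_{\alpha\beta}=0.
\end{equation}
If $\alpha_0$ is the only member of $A_+$ on $\ell$, take $K$ divisible by $m_{\alpha_0}$. Then \eqref{left} is \eqref{S} for $(\alpha_0,\Gamma_0)$, a contradiction.

If there are several members on $\ell$, we separate them by averaging. Let $p_r$ be the sum of $c_\beta(\gamma,\beta)$ over the members $\beta=\beta_0+r\gamma$ of $A_+$. After cancelling $(\gamma\wedge\beta_0)^{\otimes2}$, relation \eqref{left} reads
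\[
\sum_{\alpha\in A_+\cap\ell}c_\alpha m_\alpha^3\sum_{r\equiv K\ (\mathrm{mod}\ m_\alpha)}p_r=0.
\]
Let $\zeta$ be an $m_{\alpha_0}$-th root of unity, of order $d$. Multiplying by $\zeta^K$ and averaging over $\prod m_\alpha$ consecutive values of $K$ gives
\[
\Big(\sum_{\alpha:\ d\mid m_\alpha}c_\alpha m_\alpha^2\Big)\Big(\sum_rp_r\zeta^r\Big)=0.
\]
The first factor is non-zero by \eqref{H} with $\delta=d\gamma$, so the second vanishes. Summing the second factor over all such $\zeta$ gives $\sum_{m_{\alpha_0}\mid r}p_r=0$. This is again \eqref{S} for $(\alpha_0,\Gamma_0)$, a contradiction.
\end{proof}

\begin{remark}
For a trigonometric $\vee$-system, $N(0)$ is the value of the constant function $\Phi$. So it does not depend on the positive system, which recovers \cite[Lemma~2.8]{AF1}.
\end{remark}

We now show that \eqref{H} cannot be removed from Theorem~\ref{main}. The example is not used in the proof above.

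\begin{proposition}\label{example}
Let $A$ consist of the following ten covectors on $\C^2$:
\[
\begin{array}{c|cccccc}
\alpha&(2,0)&(0,2)&(1,\pm1)&(2,\pm2)&(3,\pm1)&(6,\pm2)\\ \hline
c_\alpha&3&1&-3&3/4&-1&1/4
\end{array}
\]
Then $G$ is non-degenerate and the function \eqref{F} with $\lambda=2$ satisfies the WDVV equations, but $A$ is not a trigonometric $\vee$-system.
\end{proposition}

\begin{proof}
Let $R$ be the positive system of type $G_2$ formed by $(2,0)$, $(1,\pm1)$ with multiplicity $3$ and $(0,2)$, $(3,\pm1)$ with multiplicity $1$. We have $G_R=\operatorname{diag}(36,12)$ and $G_A=\operatorname{diag}(12,4)$. The reflection in a root $\alpha$ preserves the multiplicities and, up to signs, each $\alpha$-series of $R$. It fixes $\alpha\wedge\beta$ and reverses $(\alpha,\beta)$. So $R$ satisfies \eqref{vee}, and $\Phi_R$ equals the constant $N_R(0)$ by Step~3.

On the fifteen unordered pairs in $R$, the number $c_\alpha c_\beta(\alpha_1\beta_1+3\alpha_2\beta_2)\det(\alpha,\beta)^2$ equals $72$ seven times, $-72$ twice, $216$ twice, $-216$ once and $0$ three times. The total is $576$. Hence $\Phi_R=\frac{2\cdot576}{36}\,\omega=32\,\omega$, where $\omega=(dx_1\wedge dx_2)^{\otimes2}$.

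The family $A$ is obtained from $R$ by replacing each $(\alpha,c)$ with $\alpha_1$ odd by $(\alpha,-c)$ and $(2\alpha,c/4)$. For a fixed inner product, $w_{\alpha\beta}/(c_\alpha c_\beta)$ is cubic in each of $\alpha$ and $\beta$. The identities $\cot(t+\pi/2)=2\cot2t-\cot t$ and $G_A=G_R/3$ therefore give
\[
\Phi_A(x_1,x_2)=3\,\Phi_R(x_1+\pi/2,x_2)=96\,\omega.
\]
By the Cauchy--Binet formula the right-hand side of \eqref{red} for $A$ is $2\det(G_A)\,\omega=96\,\omega$. So \eqref{red} holds with $\lambda=2$.

Finally, for $\alpha=(3,1)$ the covectors $(0,2)$ and $(3,-1)$ form an $\alpha$-series in $A$. Each of them contributes $3\,dx_1\wedge dx_2$ to \eqref{vee}, so the sum is not zero.
\end{proof}

\section{Relations with Calogero--Moser--Sutherland operators}

Veselov showed that a generalized Calogero--Moser--Sutherland operator with a factorized eigenfunction determines a rational $\vee$-system \cite{V2}. The trigonometric version and its converse are Theorems~3 and~2 of \cite{F}. Both follow from the calculation above.

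Suppose that the members of $A$ are pairwise non-collinear. Let $\langle\cdot,\cdot\rangle$ be a non-degenerate symmetric bilinear form on $V^*$, let $\Delta$ be its Laplacian, and put
\[
L=-\Delta+\sum_{\alpha\in A}\frac{c_\alpha(c_\alpha+1)\langle\alpha,\alpha\rangle}{\sin^2\alpha(x)},\qquad
\psi=\prod_{\alpha\in A}\sin^{-c_\alpha}\alpha(x).
\]

\begin{theorem}[\cite{F}]
If $\psi$ is an eigenfunction of $L$, then $A$ is a trigonometric $\vee$-system. If $A$ is a trigonometric $\vee$-system and $\langle\cdot,\cdot\rangle=(\cdot,\cdot)$, then $\psi$ is an eigenfunction of $L$.
\end{theorem}

\begin{proof}
Differentiation gives $L\psi/\psi=\sum_\alpha c_\alpha^2\langle\alpha,\alpha\rangle+\Phi$, where $\Phi$ is defined as in \eqref{Phi} but with the weights $w_{\alpha\beta}=c_\alpha c_\beta\langle\alpha,\beta\rangle$ for $\alpha\ne\beta$ and $w_{\alpha\alpha}=0$. These weights are again symmetric, and $\Phi$ again does not depend on the signs of the covectors. Formula \eqref{N}, Step~3 and the non-collinear case of Step~4 use nothing else. So $\Phi$ is constant if and only if \eqref{S} holds for these weights, that is,
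\begin{equation}\label{euc}
\sum_{\beta\in\Gamma}c_\beta\langle\alpha,\beta\rangle\,\alpha\wedge\beta=0
\end{equation}
for all $\alpha$ and all $\alpha$-series $\Gamma$. This proves the second claim.

For the first claim we compare the two forms, as in \cite{F}. Summing \eqref{euc} over all $\alpha$-series gives $\sum_{\beta\in A}c_\beta\langle\alpha,\beta\rangle\beta=\kappa_\alpha\alpha$ for some scalar $\kappa_\alpha$. By the definition of $G$ we have $\sum_{\beta\in A}c_\beta(\beta,\delta)\beta=\delta$ for all $\delta\in V^*$, and therefore $\kappa_\alpha(\alpha,\delta)=\langle\alpha,\delta\rangle$. Hence $\kappa_\alpha\ne0$, and dividing \eqref{euc} by $\kappa_\alpha$ gives \eqref{vee}.
\end{proof}

\section{Concluding remarks}

Steps 3 and 4 do not use the fact that the inner product comes from $G$. They apply equally to the commutativity equations of \cite{AF2}, which amount to $\Phi=0$ for a given Euclidean form.

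Criterion \eqref{crit} remains valid when \eqref{H} fails, and it would be useful to have a geometric description of the solutions in that case. We do not know whether they can all be obtained by translating $x$ in solutions attached to trigonometric $\vee$-systems, as in Proposition~\ref{example}.

\end{document}
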